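\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\items}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\easy}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Constant-Competitive Algorithms for Knapsack and General Packing Problems under Explorable Stochastic Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{knapsack under explorable uncertainty}, each profit is hidden in a known interval and can be revealed by a query. An online algorithm has to query until it can prove that a packing is good. It is compared with the smallest query set that proves optimality in hindsight. No non-trivial competitive ratio is possible in the worst case, and the hindsight problem itself is $\Sigma_2^p$-complete. Schl\"oter (ESA 2025) proposed to let the algorithm settle for an approximate packing, gave offline algorithms for this resource-augmented setting, and left the stochastic online problem open.

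We solve that problem. For arbitrary known independent profit distributions, we give a polynomial-time online algorithm that certifies a $(1-\eps)$-approximate packing and is $\tilde O(\eps^{-2})$-competitive. We then remove the knapsack structure. For \emph{every} family of feasible sets, the ratio $O(\eps^{-2})$ is achievable if the distributions do not pile up at the upper limits of their intervals. This covers uniform, symmetric unimodal and smoothed distributions. If the densities are within constant factors of uniform, the distributions need not even be known. In contrast, for unknown distributions that are merely balanced, knapsack has competitive ratio $\tilde\Omega(\sqrt n)$ for every constant approximation factor.
\end{abstract}

\section{Introduction}

In optimization under \emph{explorable uncertainty}, the numbers in the input are given as intervals. A query to an interval returns the number it contains. An algorithm queries adaptively until it can solve the underlying problem, and it is measured against the fewest queries that would have sufficed in hindsight.

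We study this model for packing problems with uncertain profits. We are given $n$ items and a family of feasible sets, and we look for a feasible set of maximum total profit. The main example is knapsack. Matchings and common independent sets of matroids are others.

Constant competitive ratios are known for problems that can be solved by comparing single values, such as finding a minimum~\cite{Kahan}, minimum spanning trees~\cite{MST,MMS} and sorting~\cite{Sorting}. Problems that compare \emph{sums} of uncertain values behave very differently. The adversarial ratio is linear in $n$ for selecting the best set of a family~\cite{EHK} and for knapsack and matchings~\cite{Meissner}. Megow and Schl\"oter~\cite{MS} turned to independent random values. For a list of $m$ sets and $\tau$-balanced distributions, they obtain the ratio $O(\tau^{-1}\log^2 m)$. For knapsack, however, $\log m$ can be linear in $n$, and the bound is then no better than querying everything. This leaves the following question.

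\begin{quote}
Can we compete with the hindsight optimum when there are exponentially many feasible sets?
\end{quote}

Schl\"oter~\cite{Schloeter} showed that, for knapsack, computing the hindsight optimum is $\Sigma_2^p$-complete and hard to approximate. He proposed a form of \emph{resource augmentation}: the algorithm only has to certify an approximate packing, while the benchmark still has to certify an optimal one. In polynomial time, and with twice the optimal number of queries, his algorithm exhibits a $(1-\eps)$-approximate packing and bounds the optimal profit within a factor of $4+\eps$. The algorithm is offline, that is, it sees all profits before it chooses its queries. He names a stochastic treatment of the online problem as the next step.

\begin{quote}
Does resource augmentation help an algorithm that does not know the profits?
\end{quote}

We answer both questions positively. With an arbitrarily small slack in the approximation factor, the competitive ratio becomes a constant. For knapsack this holds for all known independent distributions. Under a mild condition on the distributions, it holds for every packing problem.

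\subsection{Problem Definition}

An \emph{instance} consists of items $\items=\{1,\dots,n\}$, a family $\F\subseteq 2^{\items}$ of \emph{packings}, and an interval $I_i$ for each item that contains its profit $p_i$. We assume that each item is in some packing. In the knapsack problem, $\F=\{P: \sum_{i\in P}w_i\le B\}$ for known weights $w_i\le B$. As usual, an interval is either open, $I_i=(L_i,U_i)$, or \emph{trivial}, $L_i=U_i=p_i$. We assume $L_i\ge0$ and call $\Delta_i=U_i-L_i$ the \emph{width} of $i$. For a vector $y$, we write
\[
y(P)=\sum_{i\in P}y_i \qquad\text{and}\qquad f(y)=\max_{P\in\F}y(P).
\]
The optimal profit is $p^*=f(p)$.

\paragraph{Feasible query sets and certificates.}
For $Q\subseteq\items$, let $U^Q$ be the vector of upper limits after querying $Q$. It equals $p$ on $Q$ and $U$ elsewhere. As in~\cite{Schloeter}, $Q$ is \emph{feasible} for $p$ if $f(U^Q)\le f(p)$. Let $\OPT=\OPT(p)$ be the minimum size of a feasible query set. Since intervals are open, a feasible query set contains all non-trivial items of all optimal packings.

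\begin{definition}
An \emph{$\eps$-certificate} is a query set $Q$ together with a packing $P$ of queried and trivial items such that $p(P)\ge(1-\eps)f(U^Q)$.
\end{definition}

An $\eps$-certificate proves that $P$ is $(1-\eps)$-approximate, whatever the other profits are. In the terminology of~\cite{Schloeter}, its query set is $(\frac1{1-\eps},\frac1{1-\eps})$-feasible.

\paragraph{The online problem.}
The profits are independent random variables, and the algorithm learns $p_i$ only by querying $i$. Let $\ALG$ be its number of queries. The algorithm is \emph{$c$-competitive} if it always outputs an $\eps$-certificate and $\E[\ALG]\le c\cdot\E[\OPT]$. Expectations are over the profits and the algorithm's random choices.

\paragraph{Distributions.}
For a non-trivial item, let $z_i=(U_i-p_i)/\Delta_i$ be its \emph{relative drop}, and let $F_i(\theta)=\Pr[z_i\le\theta]$.

\begin{definition}
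Let $\phi\ge1$. The distributions are
\begin{itemize}
\item \emph{$\tau$-balanced} if $\Pr[z_i\ge\frac12]\ge\tau$ for all $i$ (the maximization form of the assumption in~\cite{MS});
\item \emph{$\phi$-regular} if $F_i(\theta)/\theta\le\phi\cdot F_i(\theta')/\theta'$ for all $i$ and all $0<\theta\le\theta'\le1$;
\item \emph{$\phi$-flat} if $\theta/\phi\le F_i(\theta)\le\phi\theta$ for all $i$ and all $0\le\theta\le1$.
\end{itemize}
\end{definition}

Regularity only forbids that probability piles up near $U_i$. Uniform profits, and all profits with a non-increasing density, are $1$-regular. Symmetric unimodal densities are $2$-regular. An arbitrary distribution becomes $\max\{2,1/\gamma\}$-regular after adding uniform noise of relative width $\gamma$. Appendix~\ref{app} verifies these examples.

If the distributions are \emph{known}, we can evaluate $F_i$ and sample from the distribution of $p_i$ conditioned on an interval. Running times count these operations and arithmetic operations. An \emph{optimization oracle} returns a packing that maximizes $y(P)$ for a given $y\ge0$.

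\subsection{Our Results and Outline}

In Section~\ref{sec:lower}, we show what cannot be achieved. For unknown $\frac12$-balanced distributions, which is the setting suggested in~\cite{Schloeter}, knapsack has competitive ratio $\Omega(\sqrt n/\log^{3/2}n)$. This holds even if the algorithm only has to find a constant-factor approximation and need not certify it. For known distributions, the ratio is $\Omega(1/\eps)$, so the slack is necessary.

In Section~\ref{sec:alg}, we prove our main result, Theorem~\ref{thm:main}. It gives the following competitive ratios for finding an $\eps$-certificate.
\begin{center}
\begin{tabular}{llll}
Packings & Distributions & Ratio & Running time\\ \hline
knapsack & known, arbitrary & $O(\eps^{-2}\log^2(2/\eps))$ & polynomial\\
any family & known, $\phi$-regular & $O(\phi/\eps^2)$ & polynomial, given an oracle\\
any family & unknown, $\phi$-flat & $O(\phi^2/\eps^2)$ & not bounded
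\end{tabular}
\end{center}
To our knowledge, no non-trivial ratio was known for general knapsack instances in any stochastic model. The second row gives polynomial-time algorithms for, among others, maximum-weight matching and matroid intersection.

As in~\cite{Schloeter}, we treat the upper bound on $p^*$ and the search for a packing as separate subproblems. Online, the upper bound turns out to be easy, even against an adversary. The search is the hard part, because good packings can hide among many packings that look equally promising.

For general families, the main idea is to \emph{simulate} most queries. We build a fictitious profit vector, one item at a time, with the same distribution as the real one. Suppose that item $i$ is only useful when its relative drop is below $\theta$. We can then decide by a coin toss that $i$ is not useful, and we need a real query only with probability proportional to $\theta$. Lemma~\ref{lem:key} shows that, in essence, some item always belongs to the optimal query set with probability proportional to its $\theta$. The two factors cancel, so the real queries can be charged to $\OPT$.

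For knapsack, we replace regularity by a counting argument. Lemma~\ref{lem:count} shows that an item that is rarely valuable can be part of the optimal packing only if it is often part of the optimal query set.

\subsection{Further Related Work}

Known distributions have been used in explorable uncertainty for sorting and minimum finding~\cite{Chaplick} and for hypergraph orientation~\cite{Bampis}. The latter work exploits the probability that a query is mandatory, an idea related to Lemma~\ref{lem:count}. Al-Thani and Nagarajan~\cite{AN} approximate the minimum of $n$ random values within a given tolerance. They also combine a policy that improves the bound with a policy that searches, but they compare with the best online policy. They observe that the ratio against the best \emph{approximate} certificate in hindsight is $\tilde\Omega(n)$, which is one reason to use the exact benchmark of~\cite{Schloeter}.

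Maehara and Yamaguchi~\cite{MY} and Dughmi, Kalayci and Patel~\cite{DKP} find approximate solutions of stochastic packing problems with few queries. Their bounds are absolute or relative to the size of a feasible set, not relative to $\OPT$, and they depend on the probability that an item is valuable. The sampling rule in Section~\ref{sec:knapsack} is a boosted form of the rule in~\cite{DKP}. Profit classes are also used in the knapsack sparsifiers of~\cite{DKL}.

We borrow several other techniques. Section~\ref{sec:upper} uses the primal-dual rule of Bar-Yehuda and Even~\cite{BE}. Comparing two independent samples from the current posterior is familiar from Thompson sampling~\cite{RV}. The analysis of doubling budgets follows Im, Nagarajan and van der Zwaan~\cite{INZ}. Our first lower bound is inspired by the cheat sheets of Aaronson, Ben-David and Kothari~\cite{ABK}.

\section{Lower Bounds}
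\label{sec:lower}

We first show that balanced distributions do not suffice if they are unknown. The idea is to hide the valuable items at an address that is cheap to certify but expensive to find.

\begin{theorem}
\label{thm:lower}
Let $\alpha\ge1$. For infinitely many $n$, there are a knapsack instance with $n$ non-trivial items and a finite set $\mathcal D$ of $\frac12$-balanced product distributions with the following property. If a randomized algorithm always queries all items of some packing of profit at least $p^*/\alpha$, then for some distribution in $\mathcal D$,
\[
\E[\ALG]=\Omega\big(\sqrt n/\log^{3/2}n\big)\cdot\E[\OPT].
\]
\end{theorem}

\begin{proof}
\textbf{Construction.}
Let $m\ge4$ and $r=\lceil3\log_2m\rceil$. There are $2m$ \emph{blocks} $(s,a)$ with $s\in\{1,2\}$ and $a\in[m]$. Each block has $m$ \emph{rows}, and each row has $r$ \emph{small} items. Number all rows from $0$ to $2m^2-1$, and give the items of row $e$ the weight $(r+1)^e$. Let $T$ be the total weight of the small items, and let $W_{s,a}$ be the weight of a set with one item from each row of block $(s,a)$. The capacity is $B=\lceil4\alpha T\rceil$. For each $(a,b)\in[m]^2$, add a \emph{group} of $r$ \emph{large} items of weight $B-W_{1,a}-W_{2,b}$. Thus $n=3m^2r$, and a packing has at most one large item.

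Item $i$ has the interval $(0,w_i)$. It is either \emph{low}, with profit $w_i/(4\alpha)$, or \emph{high}, with profit $w_i-1/(2n)$. A distribution in $\mathcal D$ is specified by a pair $(a^*,b^*)$ and one \emph{marked} row in each block. The blocks $(1,a^*)$ and $(2,b^*)$ and the group $(a^*,b^*)$ are \emph{special}. Non-special groups and marked rows of non-special blocks are always low. Every other item is low or high with probability $\frac12$ each.

Call a realization \emph{typical} if the special group and each row of the special blocks contain a high item. This fails with probability at most $(2m+1)2^{-r}\le3/m^2\le\frac14$. In a typical realization, $p^*\ge B-\frac12$.

\textbf{The optimum.}
Consider a typical realization. Let $Q$ consist of the special blocks, the special group and all marked rows, so $|Q|\le4mr$. A packing $P$ of weight less than $B$ has $U^Q(P)\le B-1<p^*$. A packing $P$ of weight $B$ has one large item, say from group $(a,b)$. By uniqueness of representations in base $r+1$, its other items are one item from each row of the blocks $(1,a)$ and $(2,b)$. If $(a,b)=(a^*,b^*)$, then $P\subseteq Q$ and $U^Q(P)\le p^*$. Otherwise $P$ contains a queried low item, and $U^Q(P)\le B-\frac34<p^*$. So $Q$ is feasible, and every distribution in $\mathcal D$ has $\E[\OPT]\le4mr+3n/m^2\le7mr$.

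\textbf{The algorithm.}
A packing without a high large item has profit at most $T+B/(4\alpha)<(B-\frac12)/\alpha$. In a typical realization, the algorithm must therefore query the special group.

Choose the distribution uniformly from $\mathcal D$, and fix the algorithm's random bits. Obtain $p^0$ from $p$ by making the special group and the two special marked rows low. Then $p^0$ and the marked rows are independent of $(a^*,b^*)$. Run the algorithm on $p^0$ for at most $t=\lfloor m^2/6\rfloor$ queries.

Consider one block, and fix all randomness except the choice of its marked row. Let $\ell$ be the number of its rows that the run would touch if none of them were forced to be low. The actual run agrees with that run until it touches the marked row. So it touches the marked row with probability $\ell/m$, and it makes at least $\ell/2$ queries to the block in expectation. Summing over blocks, the expected number of touched marked rows is at most $2t/m$.

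Each marked row is special with probability $1/m$, and each group is special with probability $1/m^2$. Hence the run touches a special marked row or the special group with probability at most $3t/m^2\le\frac12$. If it does not, then the runs on $p$ and $p^0$ agree for the first $t$ queries. So with probability at least $\frac14$, the algorithm needs more than $t$ queries on $p$. This gives $\E[\ALG]\ge m^2/24$ for some distribution in $\mathcal D$, and the ratio is $\Omega(m/r)$.
\end{proof}

For known distributions, a variant of the $1/\tau$ lower bound of~\cite{MS} shows that the ratio must depend on $\eps$.

\begin{proposition}
Let $0<\eps\le\frac1{10}$. For knapsack with known distributions, every algorithm that finds $\eps$-certificates has competitive ratio at least $1/(15\eps)$.
\end{proposition}

\begin{proof}
Let $B=n$. Take one trivial item of weight $n$ and profit $(1-3\eps)n$, and $n$ items of weight $1$ with interval $(0,1)$. Each of the latter has drop $\frac12$ with probability $8\eps$, and drop $\eps$ otherwise. With probability $1-o(1)$ as $n\to\infty$, at least $\lceil6\eps n\rceil$ items have drop $\frac12$. In that case the trivial item is optimal and $\OPT\le\lceil6\eps n\rceil$. An $\eps$-certificate then needs $f(U^Q)\le p^*/(1-\eps)\le(1-2\eps)n$, so its queries reveal a total drop of at least $2\eps n$. Each query reveals an expected drop of at most $5\eps$. Thus $\E[\ALG]\ge(\frac25-o(1))n$, whereas $\E[\OPT]\le(6\eps+o(1))n$.
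\end{proof}

\section{Algorithmic Results}
\label{sec:alg}

Our algorithms guess a bound $k$ on $\OPT$ and solve two subproblems with $O(k)$ queries, for fixed $\eps$ and $\phi$.
\begin{enumerate}
\item Prove an upper bound $M$ on $p^*$ that is nearly tight if $\OPT\le k$.
\item Find a packing whose profit is nearly $M$.
\end{enumerate}
We assume $\eps\le\frac1{100}$ and aim for a $50\eps$-certificate. An item is \emph{known} if it is trivial or has been queried. From now on, we treat queried items as trivial. So $U$ and $\Delta$ denote the current upper limits and widths, and $N$ denotes the set of unknown items. Note that $\Delta(P)\le U(P)$ for every set $P$.

\subsection{The First Subproblem}
\label{sec:upper}

The first subproblem needs no assumption on the profits.

\begin{lemma}
\label{lem:upper}
Let $k\ge0$ and $0<\delta<1$. There is a deterministic procedure that makes at most $\lceil2k/\delta\rceil$ queries and returns a number $M$ such that afterwards $f(U)\le M$. If $\OPT\le k$, then $p^*\ge(1-\delta)M$. The procedure needs at most $n+1$ calls to a $(1-\delta/2)$-approximate optimization oracle.
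\end{lemma}

\begin{proof}
Let $t=\lceil2k/\delta\rceil$ and start with $x=0\in\mathbb R^n$. Repeat the following steps.
\begin{enumerate}
\item Compute a packing $P$ with $U(P)\ge(1-\delta/2)f(U)$ and record $U(P)/(1-\delta/2)$.
\item If $P\cap N=\emptyset$ or $t$ queries have been made, return the smallest recorded number as $M$.
\item Raise $x_i$ at speed $\Delta_i$ for all $i\in P\cap N$, until one of these variables equals $1$. Query that item.
\end{enumerate}
Since $f(U)$ never increases, $f(U)\le M$ at the end.

Let $Q^*$ be a feasible query set of size at most $k$. It suffices to show that $U(P)\le p^*/(1-\delta/2)$ in some iteration. Suppose otherwise. Querying $Q^*$ would lower $U(P)$ to at most $p^*$, so in every iteration
\[
\Delta(P\cap N\cap Q^*)\ \ge\ U(P)-p^*\ >\ \tfrac\delta2\,U(P)\ \ge\ \tfrac\delta2\,\Delta(P\cap N).
\]
In particular, $k\ge1$ and the procedure makes $t$ queries, so $x(\items)\ge t$ at the end. More than a $\delta/2$ fraction of every increase of $x$ goes to $Q^*$. Hence $k\ge x(Q^*)>\delta t/2\ge k$, a contradiction.
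\end{proof}

In the second subproblem, we are given $k\ge1$, $\delta$ and $M\ge f(U)$. Throughout that subproblem, $U$, $\Delta$ and $N$ refer to the state at its start. Every item has $\Delta_i\le U_i\le M$.

\begin{definition}
A \emph{scenario} is a vector $y$ that agrees with $p$ on the known items and has $y_i\in I_i$ for $i\in N$. It is \emph{easy} if $f(y)\ge(1-\delta)M$ and some set of at most $k$ unknown items is a feasible query set for $y$. Let $\easy$ be the set of easy scenarios, and let $\mu$ be the product distribution of $p$ on scenarios.

A procedure \emph{solves the second subproblem} if, with probability at least $\mu(\easy)-\frac14$, it returns a packing of profit at least $(1-50\eps)M$ whose items are all known when it ends.
\end{definition}

\subsection{The Second Subproblem: Arbitrary Families}
\label{sec:general}

We first solve an abstract version. Each $i\in N$ has a \emph{test}, which it passes independently with probability $\pi_i$. Assume that, for some $\kappa\ge1$,
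\begin{equation}
\label{eq:kappa}
F_i(\theta)\le\kappa\,\theta\,\pi_i\qquad\text{for all $i\in N$ and $0\le\theta\le1/\kappa$,}
\end{equation}
and let $\delta=\eps/\kappa$. A set $A\subseteq N$ is \emph{winning} if there is a packing $P$, its \emph{witness}, with
\[
|P\cap N|\le k\qquad\text{and}\qquad U(P)-\Delta(P\setminus A)\ge(1-25\eps)M.
\]
We want the set of items that pass their tests to be winning.

\paragraph{Fractional query sets.}
Let $\sigma=1/n^2$ and $\eta=\eps\sigma$. Fix a set $G\supseteq\easy$ of scenarios. For each $y\in G$, fix an optimal packing $P_y$ with at most $k$ unknown items, and a vector $x^y\in[0,1]^n$ with $x^y(\items)\le k$ and
\begin{equation}
\label{eq:frac}
\sum_{i\in P}\big(U_i-x^y_i(U_i-y_i)\big)\le f(y)+\eta M\qquad\text{for all }P\in\F.
\end{equation}
For example, we can take $G=\easy$ and let $x^y$ indicate a smallest feasible query set. The more general form, and all terms involving $\sigma$, are only needed for the running time.

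\paragraph{Safe items.}
We build a fictitious scenario $Y$ one coordinate at a time. Suppose that $Y_i$ has been fixed for the items of $R\subseteq N$. Draw the other coordinates from their distributions, and write $Z_i=(U_i-Y_i)/\Delta_i$. With respect to this random completion, define for $i\in N\setminus R$
\begin{align*}
g&=\Pr[Y\in G], & a_i&=\Pr[Y\in G,\ i\in P_Y],\\
r_i&=\E[x^Y_i;\ Y\in G], & d_i&=\E[Z_i;\ Y\in G,\ i\in P_Y].
\end{align*}
Here $\E[X;C]$ is the expectation of the variable that equals $X$ on the event $C$ and $0$ elsewhere. The ratio $d_i/a_i$ is the average drop of $i$ when $i$ is in the optimal packing, and $r_i$ measures how often $i$ is in the optimal query set. Call $i$ \emph{safe} if
\[
d_i\le20\,a_ir_i+\sigma.
\]

\begin{lemma}
\label{lem:key}
If $g\ge\frac1{20}$ and no item of $N\setminus R$ is safe, then $\Delta(N\setminus R)\le\eps M$.
\end{lemma}

\begin{proof}
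Let $y,y'\in G$ agree on $R$, and let $z_i'=(U_i-y'_i)/\Delta_i$. Apply~\eqref{eq:frac} for $y$ to the packing $P_{y'}$. The term of a known item, or of an item in $R$, is at least $y_i=y'_i$. The term of an item in $N\setminus R$ is at least $U_i-\Delta_ix^y_i=y'_i+\Delta_i(z'_i-x^y_i)$. Therefore
\[
\sum_{i\in P_{y'}\cap(N\setminus R)}\Delta_i\,(z'_i-x^y_i)\ \le\ f(y)-f(y')+\eta M.
\]
Now let $y$ and $y'$ be independent random completions, and take expectations over the event that both are in $G$. The terms $f(y)$ and $f(y')$ cancel by symmetry, and we obtain
\[
\sum_{i\in N\setminus R}\Delta_i\,(g\,d_i-a_ir_i)\ \le\ g^2\eta M.
\]
By assumption, $g\,d_i-a_ir_i\ge g(d_i-20a_ir_i)>g\sigma$ for each $i\in N\setminus R$. So $\Delta(N\setminus R)\le\eta M/\sigma=\eps M$.
\end{proof}

\begin{lemma}
\label{lem:search}
There is a randomized procedure that uses the $F_i$ and $\pi_i$, tests at most $1200\kappa k/\eps$ items, each once, and has the following property. With probability at least $\mu(\easy)-\frac14$, the items that pass form a winning set and the procedure outputs a witness. Given an optimization oracle, it runs in time polynomial in $n$ and $1/\eps$.
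\end{lemma}

\begin{proof}
The procedure is as follows.
\begin{enumerate}
\item Let $R=A=\emptyset$.
\item Choose an item $i\in N\setminus R$ with $d_i\le20a_ir_i+2\sigma$ and a number $\rho\in[r_i+\frac1n,\,r_i+\frac2n]$. Alternatively, go to step~4. This alternative is only allowed if no item of $N\setminus R$ is safe.
\item Let $\theta=\min\{20\rho/\eps,\,1/\kappa\}$. Test $i$ with probability $F_i(\theta)/\pi_i$, where $0/0=0$. If $i$ is tested and passes, add it to $A$ and draw $Y_i$ conditioned on $Z_i\le\theta$. In all other cases, draw $Y_i$ conditioned on $Z_i>\theta$. Add $i$ to $R$ and go to step~2.
\item Draw the remaining coordinates of $Y$ from their distributions. If $Y\in G$, output $P_Y$.
\end{enumerate}
By~\eqref{eq:kappa}, the probability in step~3 is at most $\kappa\theta\le1$. The procedure aborts when it would exceed its budget of tests. We analyze the run without this rule and count exceeding the budget as a failure.

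Appendix~\ref{app} implements the procedure in polynomial time so that, with probability at least $\frac{19}{20}$, all decisions in step~2 are valid. We count an invalid decision as a failure too. For the analysis, we let the procedure jump to step~4 instead of carrying out such a decision.

\textbf{The distribution of $Y$.}
Given the past, the first case of step~3 has probability exactly $F_i(\theta)$. So $Y_i$ has the distribution of $p_i$. By backward induction on the steps, the final $Y$ is, at every step and given the past, distributed as the random completion used to define $g,a_i,r_i,d_i$. In particular, $Y\sim\mu$. Let $i_1,i_2,\dots$ be the chosen items, and evaluate $r_{i_t}$ and $a_{i_t}$ at the time of the choice. The chosen items are distinct, so
\begin{equation}
\label{eq:charge}
\E\Big[\sum_tr_{i_t}\Big]\le\E[x^Y(\items);\,Y\in G]\le k
\quad\text{and}\quad
\E\Big[\sum_t\Delta_{i_t}a_{i_t}\Big]\le\E[\Delta(P_Y);\,Y\in G]\le M.
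\end{equation}

\textbf{The number of tests.}
A step performs a test with probability at most $\kappa\theta\le20\kappa(r_i+\frac2n)/\eps$. By~\eqref{eq:charge}, the expected number of tests is at most $20\kappa(k+2)/\eps\le60\kappa k/\eps$. The budget is therefore exceeded with probability at most $\frac1{20}$.

\textbf{The witness.}
An item of $R$ is in $A$ if and only if $Z_i\le\theta$ for its value of $\theta$. So each unknown item of $P_Y\setminus A$ has one of three types.
\begin{itemize}
\item \emph{It is not in $R$ at the end.} The probability that $Y\in G$ although the final value of $g$ is below $\frac1{20}$ is at most $\frac1{20}$. If the final $g$ is at least $\frac1{20}$ and all decisions were valid, then these items have total width at most $\eps M$ by Lemma~\ref{lem:key}.
\item \emph{It is in $R$ and $Z_i>20\rho/\eps$.} At the time when $i$ is chosen, Markov's inequality gives
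\[
\Pr[Y\in G,\ i\in P_Y,\ Z_i>20\rho/\eps]\le\frac{\eps\,d_i}{20\rho}\le\eps\Big(a_i+\frac1{10n}\Big).
\]
By~\eqref{eq:charge} and $\Delta_i\le M$, the total width of these items, counted as $0$ if $Y\notin G$, has expectation at most $1.1\eps M$. It exceeds $22\eps M$ with probability at most $\frac1{20}$.
\item \emph{It has $Z_i>1/\kappa$.} If $Y\in\easy$, then $\sum_{i\in P_Y\cap N}\Delta_iZ_i=U(P_Y)-f(Y)\le\delta M$. So these items have total width at most $\kappa\delta M=\eps M$.
\end{itemize}
We have listed four failure events, each of probability at most $\frac1{20}$. If $Y\in\easy$ and none of them occurs, then
\[
U(P_Y)-\Delta(P_Y\setminus A)\ge(1-\delta)M-24\eps M\ge(1-25\eps)M.\qedhere
\]
\end{proof}

To use the lemma, we test item $i$ by querying it, and we let it pass if $z_i\le\eps$. If the passing set $A$ has a witness $P$, we query the at most $k$ unknown items of $P$ and find
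\begin{equation}
\label{eq:real}
p(P)\ge U(P)-\Delta(P\setminus A)-\eps\,\Delta(P\cap A)\ge(1-26\eps)M.
\end{equation}

\begin{corollary}
\label{cor:regular}
For known $\phi$-regular distributions and $\delta=\eps^2/\phi$, the second subproblem can be solved with $O(\phi k/\eps^2)$ queries. Given an optimization oracle, this takes polynomial time.
\end{corollary}

\begin{proof}
The real tests have $\pi_i=F_i(\eps)$. By regularity, \eqref{eq:kappa} holds with $\kappa=\phi/\eps$. Apply Lemma~\ref{lem:search} and~\eqref{eq:real}.
\end{proof}

Whether a set is winning does not depend on the distributions. This lets us handle unknown ones.

\begin{corollary}
\label{cor:flat}
For unknown $\phi$-flat distributions, known $\phi$ and $\delta=\eps^2/\phi^2$, the second subproblem can be solved with $O(\phi^2k/\eps^2)$ queries.
\end{corollary}

\begin{proof}
Let $\pi=\eps/\phi$, $\kappa=\phi^2/\eps$ and $b=\lfloor1200\kappa k/\eps\rfloor$. Consider the game in which each item can be tested once and passes with probability exactly $\pi$. Let $V_t(A,D)$ be the largest probability of ending with a winning set if the items of $A$ have passed, those of $D$ have failed, and $t$ more tests are allowed. The function $V$ and an optimal deterministic strategy can be computed without knowing the distributions.

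Since $F_i(\theta)\le\phi\theta=\kappa\theta\pi$, Lemma~\ref{lem:search} applies to this game with the true distributions. It shows that $V_b(\emptyset,\emptyset)\ge\mu(\easy)-\frac14$.

We play the optimal strategy with the real tests, which are passed with probability $F_i(\eps)\ge\pi$. Supersets of winning sets are winning, so $V_t(A\cup\{i\},D)\ge V_t(A,D\cup\{i\})$. By induction on $t$, our success probability from each state is at least $V_t(A,D)$. If we win, we find a witness by enumeration and apply~\eqref{eq:real}.
\end{proof}

\subsection{The Second Subproblem: Knapsack}
\label{sec:knapsack}

We now allow arbitrary known distributions and let $\delta=\eps^2$. Call item $i$ \emph{high} in scenario $y$ if $y_i\ge(1-\eps)U_i$. Known items are always high. For $i\in N$, let $\pi_i$ be the probability that $i$ is high, and let $c_i=\lceil1/\pi_i\rceil$, with $c_i=\infty$ if $\pi_i=0$. Known items have $c_i=0$. For each scenario $y$, fix an optimal packing $P_y$, and let $H_y$ be the set of its high items.

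\begin{lemma}
\label{lem:count}
$\E[c(H_p);\ p\in\easy]\le2k$.
\end{lemma}

\begin{proof}
Consider the items $i\in N$ with $\pi_i>0$. If $i$ is high in $p$, let $v_i=p_i$. Otherwise, let $v_i$ be a fresh draw of the profit of $i$, conditioned on being high. Let $p^i$ be $p$ with coordinate $i$ replaced by $v_i$. Then $p^i\ge p$, and $p^i$ is distributed as $p$ conditioned on $i$ being high. For $J=\{i: p^i\in\easy,\ i\in P_{p^i}\}$, this gives
\[
\sum_i\frac{\Pr[p\in\easy,\ i\in H_p]}{\pi_i}=\E\,|J|.
\]
Since $c_i\le2/\pi_i$, it suffices to show that $|J|\le k$ always holds.

Suppose that $J\neq\emptyset$, and choose $j\in J$ that minimizes $f(p^j)$. Let $Q$ be a feasible query set for $p^j$ with $|Q|\le k$. Let $u$ be the vector of upper limits after querying $Q$ in scenario $p^j$, so that $u\ge p^j\ge p$. If some $i\in J$ were not in $Q$, then $u_i=U_i>v_i$, and thus
\[
u(P_{p^i})>p^i(P_{p^i})=f(p^i)\ge f(p^j).
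\]
This contradicts the feasibility of $Q$. Hence $J\subseteq Q$.
\end{proof}

\begin{lemma}
\label{lem:knapsack}
For knapsack with known distributions and $\delta=\eps^2$, the second subproblem can be solved with $O(k\,\eps^{-2}\log^2(1/\eps))$ queries, in time polynomial in $n$, $k$ and $1/\eps$.
\end{lemma}

\begin{proof}
\textbf{A reference packing.}
For a scenario $y$, consider the packings $S$ that consist of high items and have $c(S)\le40k$. Let $S_y$ be such a packing whose value $U(S_y)$ is within $\eps M$ of the maximum. We compute it deterministically in polynomial time: round each $U_i$ down to a multiple of $\eps M/n$, and tabulate the minimum weight for each pair of cost and rounded value.

If $y\in\easy$, then $U(P_y)-y(P_y)\le\eps^2M$. The items of $P_y$ that are not high therefore have upper limits summing to at most $\eps M$, and $U(H_y)\ge(1-2\eps)M$. By Lemma~\ref{lem:count} and Markov's inequality,
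\begin{equation}
\label{eq:reference}
\Pr[U(S_p)\ge(1-3\eps)M]\ge\mu(\easy)-\tfrac1{20}.
\end{equation}

\textbf{The procedure.}
Let $N'=\{i\in N: c_i\le40k\}$ and $s_i=\Pr[i\in S_p]$. Then $\sum_{i\in N'}s_i/\pi_i\le40k$, and $S_p$ contains no item of $N\setminus N'$. Set
\[
K=\lceil\log_{1+\eps}(1/\eps)\rceil,\qquad\tau=\frac{\eps}{K+1},\qquad\Lambda=\frac{8\ln(20(K+1))}{\tau}=O\big(\eps^{-2}\log^2(1/\eps)\big).
\]
\begin{enumerate}
\item Using independently sampled scenarios, compute estimates $\hat s_i\in[s_i,\,s_i+\pi_i/n]$ for all $i\in N'$.
\item Select each $i\in N'$ independently with probability $q_i=\min\{1,\Lambda\hat s_i/\pi_i\}$.
\item If at most $20\Lambda(40k+1)$ items are selected, query them.
\item Return a $(1-\eps)$-approximate packing of the known items, using the FPTAS of~\cite{IK}.
\end{enumerate}
Since $\pi_i\ge1/(40k)$ on $N'$, Hoeffding's inequality shows that polynomially many samples make step~1 succeed with probability $\frac{19}{20}$. Fix successful estimates. They are independent of $p$. We have $\sum_iq_i\le\Lambda(40k+1)$, so the test in step~3 fails with probability at most $\frac1{20}$.

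\textbf{Rare items.}
Call $i\in N'$ \emph{rare} if $q_i<1$. A rare item has $s_i<1/\Lambda\le\tau$. Let $D$ be the set of rare items that are selected and high. It contains each rare item independently with probability $q_i\pi_i\ge\Lambda s_i$. All unknown items of $S_p$ that are not rare are selected. We will replace the rare items of $S_p$ by items of $D$.

Divide the rare items into classes. Class $0$ contains those with $U_i\le\eps M$, sorted by non-decreasing $w_i/U_i$. For $1\le j\le K$, class $j$ contains those with $\eps(1+\eps)^{j-1}M<U_i\le\eps(1+\eps)^jM$, sorted by non-decreasing weight. The \emph{head} of a class is its shortest prefix with $\sum_is_iU_i\ge\tau M$, or the whole class if there is no such prefix. We need two properties.
\begin{itemize}
\item[(i)] The head items in $S_p$ have upper limits summing to at most $40\eps M$. Each head has $\sum_is_iU_i\le2\tau M$, so the expected sum is at most $2\eps M$. Thus (i) fails with probability at most $\frac1{20}$.
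\item[(ii)] Each head $C$ that is not its whole class has $U(D\cap C)\ge2M$. The quantity $U(D\cap C)/M$ is a sum of independent variables in $[0,1]$ with mean at least $\Lambda\tau\ge4$. By the Chernoff bound, it is less than half its mean with probability at most $e^{-\Lambda\tau/8}$. Over all classes, (ii) fails with probability at most $\frac1{20}$.
\end{itemize}

\textbf{The exchange.}
Assume (i), (ii) and the event in~\eqref{eq:reference}. Delete the head items from $S_p$. Consider a class that still has items in $S_p$. Let $X$ be the set of these items, and let $C$ be the head of the class. Then $U(X)\le M$ and $U(D\cap C)\ge2M$.

In a class $j\ge1$, upper limits differ by a factor of at most $1+\eps$, so $|D\cap C|\ge|X|$. Replace $X$ by $|X|$ items of $D\cap C$. The weight does not increase, and at least a $1-\eps$ fraction of $U(X)$ is retained.

In class $0$, take items of $D\cap C$ one at a time, as long as their upper limits sum to at most $U(X)$. The sum reaches at least $U(X)-\eps M$. By the order of the class, these items weigh at most as much as $X$. Replace $X$ by them.

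The result is a packing of high items, each of them selected or known from the start. Its upper limits sum to at least $(1-\eps)(1-43\eps)M-\eps M\ge(1-45\eps)M$. Step~4 therefore returns profit at least $(1-47\eps)M$. The losses in~\eqref{eq:reference}, step~1, step~3, (i) and (ii) add up to probability $\frac14$.
\end{proof}

\subsection{Combining the Subproblems}

\begin{theorem}
\label{thm:main}
For every $\eps\in(0,1)$, there are randomized online algorithms that always output an $\eps$-certificate and have the following competitive ratios.
\begin{enumerate}
\item[(a)] For knapsack with arbitrary known distributions, the ratio is $O(\eps^{-2}\log^2(2/\eps))$. The running time is polynomial in $n$ and $1/\eps$.
\item[(b)] For any family $\F$ with known $\phi$-regular distributions, the ratio is $O(\phi/\eps^2)$. Given an optimization oracle, the running time is polynomial in $n$ and $1/\eps$.
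\item[(c)] For any family $\F$ with unknown $\phi$-flat distributions and known $\phi$, the ratio is $O(\phi^2/\eps^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replace $\eps$ by $\eps/100$, so that a $50\eps$-certificate suffices. Take $\delta$ and the procedure for the second subproblem from Lemma~\ref{lem:knapsack}, Corollary~\ref{cor:regular} or Corollary~\ref{cor:flat}, respectively. In case (a), the FPTAS of~\cite{IK} serves as the approximate oracle in Lemma~\ref{lem:upper}. The algorithm has two steps.
\begin{enumerate}
\item Run Lemma~\ref{lem:upper} with $k=0$ to obtain $M$ without a query. In case (a), let $P$ be a $(1-\eps)$-approximate packing of the trivial items. In the other cases, let $P$ maximize $L(P)$. If $P$ has only trivial items and $p(P)\ge(1-50\eps)M$, output $P$.
\item For $j=0,1,2,\dots$, run the following \emph{phase} with $k=2^j$. If $k\ge n$, query all items and output a $(1-\eps)$-approximate packing. Otherwise, run Lemma~\ref{lem:upper} to obtain $M$, and then run the procedure for the second subproblem. If it returns a packing of known items with profit at least $(1-50\eps)M$, output that packing.
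\end{enumerate}
Since $M$ is always an upper bound on $f(U)$, the output is a $50\eps$-certificate. The running times follow from those of the subproblems.

\textbf{The case $\OPT=0$.}
If $\OPT=0$, then all optimal packings consist of trivial items and $f(L)=p^*\ge(1-\delta)M$. Each maximizer of $L$ is then an optimal packing, so step~1 succeeds. That step does not depend on the hidden profits. If it fails, we therefore have $\OPT\ge1$ for every realization, which we assume from now on.

\textbf{The number of queries.}
Phase $j$ makes at most $\Gamma2^j$ queries, where $\Gamma$ is of the order of the claimed ratio. Let $u_j$ be the probability that phase $j$ is started. Condition on the history up to the end of the first subproblem in phase $j$. The unknown profits are still independent and have their original distributions.

Let $y$ be a scenario with $\OPT(y)\le2^j$ in the original instance. With the same random choices, the algorithm would have produced the same history on $y$. By Lemma~\ref{lem:upper}, $f(y)\ge(1-\delta)M$, so $y$ is easy. The phase therefore fails with conditional probability at most $\frac14+\Pr[\OPT>2^j\mid\text{history}]$. Averaging over histories gives
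\[
u_{j+1}\le\tfrac14u_j+\Pr[\OPT>2^j].
\]
The sum $\Sigma=\sum_j2^ju_j$ has finitely many non-zero terms, and $\sum_{j:\,2^j<\OPT}2^j\le2\,\OPT$. Hence
\[
\Sigma\ \le\ 1+\tfrac12\Sigma+2\sum_j2^j\Pr[\OPT>2^j]\ \le\ 1+\tfrac12\Sigma+4\,\E[\OPT].
\]
We conclude that $\E[\ALG]\le\Gamma\Sigma\le10\,\Gamma\,\E[\OPT]$.
\end{proof}

\section{Conclusion}

With a $(1-\eps)$ slack, stochastic packing problems under explorable uncertainty have competitive ratios that depend neither on the number of items nor on the number of packings. For knapsack, the ratio is constant for all known distributions and polynomial for unknown balanced ones. Several questions remain open. We do not know whether regularity can be dropped for arbitrary families, or whether the algorithm for unknown flat distributions can be made efficient. For knapsack, the dependence on $\eps$ lies between $\Omega(\eps^{-1})$ and $\tilde O(\eps^{-2})$. Finally, our analysis uses that the width of a packing is at most its upper limit, so it does not directly cover minimization problems such as shortest paths.

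\begin{thebibliography}{99}
\small
\bibitem{ABK} S. Aaronson, S. Ben-David, and R. Kothari. Separations in query complexity using cheat sheets. In \emph{STOC}, 2016.
\bibitem{AN} H. Al-Thani and V. Nagarajan. Identifying approximate minimizers under stochastic uncertainty. In \emph{ICALP}, 2025. arXiv:2504.17019.
\bibitem{Bampis} E. Bampis, C. D\"urr, T. Erlebach, M. S. de Lima, N. Megow, and J. Schl\"oter. Orienting (hyper)graphs under explorable stochastic uncertainty. In \emph{ESA}, 2021.
\bibitem{BE} R. Bar-Yehuda and S. Even. A linear-time approximation algorithm for the weighted vertex cover problem. \emph{J. Algorithms}, 2(2), 1981.
\bibitem{Bubeck} S. Bubeck. Convex optimization: Algorithms and complexity. \emph{Found. Trends Mach. Learn.}, 8(3--4), 2015.
\bibitem{Chaplick} S. Chaplick, M. M. Halld\'orsson, M. S. de Lima, and T. Tonoyan. Query minimization under stochastic uncertainty. \emph{Theor. Comput. Sci.}, 895, 2021.
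\bibitem{DKL} S. Dughmi, Y. H. Kalayci, and X. Liu. Near-optimal sparsifiers for stochastic knapsack and assignment problems. arXiv:2512.01240, 2025.
\bibitem{DKP} S. Dughmi, Y. H. Kalayci, and N. Patel. On sparsification of stochastic packing problems. In \emph{ICALP}, 2023. arXiv:2211.07829.
\bibitem{EHK} T. Erlebach, M. Hoffmann, and F. Kammer. Query-competitive algorithms for cheapest set problems under uncertainty. \emph{Theor. Comput. Sci.}, 613, 2016.
\bibitem{MST} T. Erlebach, M. Hoffmann, D. Krizanc, M. Mihal\'ak, and R. Raman. Computing minimum spanning trees with uncertainty. In \emph{STACS}, 2008.
\bibitem{Sorting} M. M. Halld\'orsson and M. S. de Lima. Query-competitive sorting with uncertainty. In \emph{MFCS}, 2019.
\bibitem{IK} O. H. Ibarra and C. E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. \emph{J. ACM}, 22(4), 1975.
\bibitem{INZ} S. Im, V. Nagarajan, and R. van der Zwaan. Minimum latency submodular cover. \emph{ACM Trans. Algorithms}, 13(1), 2016.
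\bibitem{Kahan} S. Kahan. A model for data in motion. In \emph{STOC}, 1991.
\bibitem{MY} T. Maehara and Y. Yamaguchi. Stochastic packing integer programs with few queries. \emph{Math. Program.}, 182, 2020.
\bibitem{MMS} N. Megow, J. Mei\ss ner, and M. Skutella. Randomization helps computing a minimum spanning tree under uncertainty. \emph{SIAM J. Comput.}, 46(4), 2017.
\bibitem{MS} N. Megow and J. Schl\"oter. Set selection under explorable stochastic uncertainty via covering techniques. In \emph{IPCO}, 2023. arXiv:2211.01097.
\bibitem{Meissner} J. Mei\ss ner. \emph{Uncertainty Exploration: Algorithms, Competitive Analysis, and Computational Experiments}. PhD thesis, TU Berlin, 2018.
\bibitem{RV} D. Russo and B. Van Roy. An information-theoretic analysis of Thompson sampling. \emph{J. Mach. Learn. Res.}, 17, 2016.
\bibitem{Schloeter} J. Schl\"oter. On the complexity of knapsack under explorable uncertainty: Hardness and algorithms. In \emph{ESA}, 2025. arXiv:2507.02657.
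\end{thebibliography}

\appendix

\section{Missing Proofs}
\label{app}

\paragraph{The running time in Lemma~\ref{lem:search}.}
We first choose $G$ so that membership, $P_y$ and $x^y$ can be computed efficiently. Given $y$, obtain $P_y$ from the oracle. On the polytope $\{x\in[0,1]^n: x(\items)\le k\}$, consider the convex function
\[
h(x)=\max_{P\in\F}\sum_{i\in P}\big(U_i-x_i(U_i-y_i)\big).
\]
One oracle call gives the value of $h$ and a subgradient of Euclidean norm at most $f(U)\le M$. The polytope has diameter at most $\sqrt n$. After $T$ iterations, the projected subgradient method therefore finds a point within $M\sqrt{n/T}$ of the minimum~\cite[Section~3.1]{Bubeck}. Let $x^y$ be the point found for $T=\lceil n/\eta^2\rceil$.

Put $y$ into $G$ if $|P_y\cap N|\le k$ and $h(x^y)\le f(y)+\eta M$. Then~\eqref{eq:frac} holds on $G$. An easy scenario $y$ has a feasible query set of size at most $k$. This set contains $P_y\cap N$, and its indicator vector shows that $\min h\le f(y)$. Hence $\easy\subseteq G$.

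In each execution of step~2, estimate all $a_i$, $r_i$ and $d_i$ from $O(n^4\log(2n))$ fresh random completions. These quantities are expectations of variables in $[0,1]$, and at most $3n^2$ estimates are made in total. By Hoeffding's inequality, all of them are within $\sigma/100$ with probability at least $\frac{19}{20}$. Choose any $i$ with $\hat d_i\le20\hat a_i\hat r_i+\frac32\sigma$ and let $\rho=\hat r_i+\frac3{2n}$. If there is no such item, go to step~4. Accurate estimates determine $d_i-20a_ir_i$ within $41\sigma/100<\sigma/2$, so all decisions are valid.

\paragraph{The examples of regular distributions.}
If $p_i$ has a non-increasing density, then $F_i$ is convex with $F_i(0)=0$. So $F_i(\theta)/\theta$ is non-decreasing.

If the density is symmetric and unimodal, then $F_i(\theta)/\theta$ is non-decreasing on $(0,\frac12]$ and equals $1$ at $\frac12$. On $[\frac12,1]$ the function $F_i$ is concave, so $1\le F_i(\theta)/\theta\le2$ there. This gives $\phi=2$.

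Finally, let $z_i=(1-\gamma)z'+\gamma\xi$, where $z'\in[0,1]$ is arbitrary and $\xi$ is an independent uniform variable on $(0,1)$. If $\theta'/2\le\theta\le\theta'$, then $F_i(\theta)/\theta\le2F_i(\theta')/\theta'$. If $\theta<\theta'/2$, let $q=\Pr[(1-\gamma)z'\le\theta]$. Then $F_i(\theta)\le q\theta/\gamma$ and $F_i(\theta')\ge q\min\{1,\theta'/(2\gamma)\}$. Hence $F_i(\theta)/\theta\le\max\{2,1/\gamma\}\cdot F_i(\theta')/\theta'$.

\end{document}
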